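\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fX}{\mathfrak X}

\begin{document}
\title[Structural stability of boundary layers at every Mach number]{Structural stability of boundary layers at every Mach number, with the optimal subsonic threshold}
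\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional steady compressible Navier--Stokes equations near a Prandtl shear layer on a periodic half-plane. Li, Yang and Zhang proved that such a layer is structurally stable if the flow is subsonic, the period is small and the force has size $\nu^{\frac98+}$. We prove structural stability for every Mach number and every period outside a discrete set. In the subsonic regime we allow forces of size $\eps_0\nu^{1/2}$, and we show that the exponent $\frac12$ and the set of periods are both sharp. In the sonic and supersonic regimes we allow forces of size $\eps_0\nu^{5/2}$; this exponent is not claimed to be optimal. The proof rests on an energy estimate for the fluid displacement.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
This paper concerns steady isentropic flows in $\Omega=\mathbb T_L\times\R_+$, where $\mathbb T_L=\R/2\pi L\mathbb Z$. They are governed by
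\begin{equation}\label{NS}
\dv(\rho^\nu\mathbf u^\nu)=0,\qquad \rho^\nu\mathbf u^\nu\cdot\nabla\mathbf u^\nu+\nabla P(\rho^\nu)-\nu\cA\mathbf u^\nu=\rho^\nu\mathbf F^\nu,\qquad \mathbf u^\nu|_{y=0}=0 .
\end{equation}
Here $\cA=\Delta+\lambda\nabla\dv$ with $\lambda\ge0$, the pressure law $P$ is smooth near $1$, and the Mach number $m>0$ is given by $P'(1)=m^{-2}$. For small $\nu$, Prandtl's theory predicts a layer of thickness $\sqrt\nu$ at the wall. The simplest flow with such a layer is
\[
\rho^\nu=1,\qquad \mathbf u^\nu=V(y)e_1,\qquad V(y)=U(Y),\quad Y=y/\sqrt\nu ,
\]
which solves \eqref{NS} with $\mathbf F^\nu=-\nu V''e_1$. The structural stability problem asks for which perturbations of the force there is a solution close to this flow as $\nu\to0$.

For incompressible fluids this problem was introduced by G\'erard-Varet and Maekawa \cite{GM}. They proved stability for small $L$ and forces of size $\nu^{3/4}|\log\nu|^{-1}$ in $L^2$. Chen, Wu and Zhang \cite{CWZ} kept this size and replaced the smallness of $L$ by the assumption that $0$ is not an eigenvalue of the linearized operator. They left open for which periods that assumption holds. Layers that vary with $x$ have been treated under inflow conditions by Guo and Iyer \cite{GI}, Gao and Zhang \cite{GZ}, and Iyer and Masmoudi \cite{IM}.

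Less is known for compressible fluids. The closest result is that of Li, Yang and Zhang \cite{LYZ}. Using the iteration introduced in \cite{YZ}, they proved stability for $m<1$, small $L$, and forces of size $\nu^{\frac98+}$. They regard the subsonic assumption as essential, in view of the Mack modes of the unsteady problem. Guo and Wang \cite{GW} justified Prandtl expansions for a heat-conducting gas with inflow conditions. Jiang and Zhou \cite{JZ} treated supersonic shear flows in a short channel with moving walls, where there is no strong layer. We know of no stability result for a steady no-slip Prandtl layer with a sonic or supersonic outer flow.

We address all three restrictions in \cite{LYZ}: on the Mach number, on the period, and on the size of the force.

\subsection{Main results}
We assume that $U\in C^4([0,\infty))$ and that, for some $s>3$,
\begin{equation}\label{U}
\begin{gathered}
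U(0)=0,\qquad U'(0)=1,\qquad U>0\ \text{ on }(0,\infty),\\
\sup_{Y\ge0}\Big[(1+Y)^s\big(|1-U|+|U'|+|U''|+|U'''|\big)+|U''''|\Big]<\infty .
\end{gathered}
\end{equation}
In particular $U\approx\min(Y,1)$. Write
\[
\rho^\nu=1+m^2\sigma,\qquad \mathbf u^\nu=Ve_1+w,\qquad w=(u,v),\qquad \mathbf F^\nu=-\nu V''e_1+F.
\]
Put $\cI w=V\p_xw+vV'e_1$ and $r(\sigma)=P(1+m^2\sigma)-P(1)-\sigma=O(\sigma^2)$. Then \eqref{NS} becomes
\begin{equation}\label{P}
\begin{cases}
\dv w+m^2V\p_x\sigma+m^2\dv(\sigma w)=0,\\
\rho^\nu(\cI w+w\cdot\nabla w)+\nabla(\sigma+r(\sigma))-\nu\cA w+\nu m^2V''\sigma e_1=\rho^\nu F,\\
w|_{y=0}=0 .
\end{cases}
\end{equation}

Let $\cP_0$ be the average in $x$ and $\cP_{\ne}=I-\cP_0$. We write $a_0=\cP_0a$, $a_{\ne}=\cP_{\ne}a$ and $w^*=(u_{\ne},v)$. The $L^2$ norm is $\|\cdot\|$, the supremum norm is $\|\cdot\|_\infty$, and
\[
\|a\|_j=\sum_{i\le j}\nu^i\|\nabla^ia\|\qquad(j=0,1,2,3).
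\]
For $j=2,3$, let $\fX_j$ be the space of $z=(\sigma,w)$ with $\sigma\in H^j$, $w^*\in H^{j+1}$, $u_0'\in L^1\cap H^j$ and $w|_{y=0}=0$. Set
\begin{align*}
\|z\|_{\fX}&=\|(\sigma,w^*)\|+\nu^{\frac38}\|(\sigma,w^*)\|_\infty+\nu^{\frac12}\big(\|\nabla w\|+\|u_0'\|_{L^1}\big)+\nu^{\frac14}\|\nabla\sigma\|_2+\nu^{\frac54}\|\nabla^2w\|_2,\\
\|F\|_{\cF}&=\|(1+y)F\|+\nu^{\frac54}\|\nabla F\|+\nu^{\frac94}\|\nabla^2F\| .
\end{align*}
In \eqref{Nj} we define a norm $N_3$ on $\fX_3$ with $\|z\|_\fX\lesssim N_3(z)$. For fixed $\nu$ the two norms are equivalent.

The exceptional periods come from a problem that does not contain $\nu$. For $k>0$, consider $(\phi,p)$ with $p\in\mathbb C$ and
\begin{equation}\label{res}
ik(U\phi'-U'\phi)-\phi'''+\big[ik(1-U^2)+2U''\big]p=0,\qquad\phi(0)=\phi'(0)=0,\qquad\phi'\in H^2(\R_+).
\end{equation}
If $m\ne1$ we require $p=0$, so that \eqref{res} is the steady linearized Prandtl equation. If $m=1$ we require instead
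\begin{equation}\label{son}
\Big(\sqrt{i(1+\lambda)k}+2i+k\int_0^\infty(1-U^2)\Big)p=2k\int_0^\infty U'\phi+i\phi''(0),
\end{equation}
with the principal square root. Let $\Sigma$ be the set of $k>0$ for which there is a nonzero solution, and put
\[
\cE=\{n/k:\ n\ge1\text{ an integer},\ k\in\Sigma\},\qquad
\Lambda=\begin{cases}1&\text{if } m\sup U<1\quad\text{(the subsonic case)},\\ \nu^{-1}&\text{otherwise}.\end{cases}
\]

\begin{theorem}[Structural stability]\label{T1}
Let $m\in(0,\infty)$ and let $U$ satisfy \eqref{U}. Then $\cE$ has finitely many points in each bounded interval. For every $L\in(0,\infty)\setminus\cE$ there are $\nu_0,\eps_0,\eps_1,C>0$ with the following property. If $0<\nu<\nu_0$, $\cP_0F=0$ and
\[
\|F\|_\cF\le\eps_0\Lambda^{-2}\nu^{\frac12},
\]
then \eqref{P} has exactly one solution $z\in\fX_3$ with $N_3(z)\le\eps_1\Lambda^{-1}\nu^{1/2}$. It satisfies
\begin{equation}\label{main}
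\|z\|_\fX\le C\Lambda\|F\|_\cF,\qquad \|u_0\|_\infty\le C\nu^{-1}\Lambda^2\|F\|_\cF^2 .
\end{equation}
\end{theorem}

\begin{theorem}[Sharpness]\label{T2}
In \textup{(i)} and \textup{(ii)}, assume that $m\sup U<1$.
\begin{itemize}
\item[(i)] Let $L\notin\cE$ and let $\delta>0$ be small. There are forces with $\cP_0F=0$ and $\|F\|_\cF\le C\delta\nu^{1/2}$ for which the solution of Theorem \ref{T1} satisfies $u_0(+\infty)\to\delta^2$ as $\nu\to0$.
\item[(ii)] Let $L\in\cE$. There are solutions $z$ of \eqref{P}, with $\cP_0F=0$ and with $N_3(z)+\|F\|_\cF$ smaller than any prescribed positive function of $\nu$, such that $\|u_{\ne}\|/\|F\|_\cF\to\infty$ as $\nu\to0$. Hence the conclusion of Theorem \ref{T1} fails.
\item[(iii)] Let $m\ne1$. Then $\cE$ is empty for $U=1-e^{-Y}$, and it is not empty for some smooth $U$ satisfying \eqref{U}.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
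\item[(i)] In the subsonic case, \eqref{main} gives $\|(\sigma,w)\|_\infty\to0$ whenever $\|F\|_\cF=o(\nu^{1/2})$. By Theorem \ref{T2}(i), the condition $o(\nu^{1/2})$ cannot be replaced by $\delta\nu^{1/2}$, however small $\delta$ is.
\item[(ii)] The smallness assumption of \cite{LYZ} implies $\|F\|_\cF\lesssim\nu^{3/4}$, and all small $L$ lie outside $\cE$. So Theorem \ref{T1} covers the forces and periods of that paper. Our subsonic case includes its range, $m<1$ and $U\le1$; the second inequality is used in its proofs. A bound on $U''''$ is also used there, in the $H^4$ estimate.
\item[(iii)] The density is normalized by its limit as $y\to\infty$. The total mass of $\sigma$ is then determined by $F$ and need not vanish: the solutions in Section \ref{S5} have $\sigma\le0$ and $\sigma\not\equiv0$. We therefore do not assert the zero-mass condition stated in \cite{LYZ}.
\item[(iv)] For profiles satisfying \eqref{U}, the proof also improves the incompressible threshold of \cite{GM,CWZ} to $\eps_0\nu^{1/2}$. See Remark \ref{inc}.
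\item[(v)] Outside the subsonic case our threshold is $\eps_0\nu^{5/2}$. We have not found the optimal exponent there. We make no claim about stability in time.
\end{itemize}
\end{remark}

\subsection{Strategy of proof}
The zero mode is handled by integrating the equations in $y$ (Section \ref{S2}). The remaining argument has three parts.

\emph{(i) The displacement.} For a non-zero mode we test the momentum equation with a field $\xi$ which is the $x$-derivative of the Lagrangian displacement (see \cite{FR} for the inviscid formulation). It is built from the quotient $q$ of the effective stream function of \cite{YZ} by $U$. For incompressible flows this is the quotient of Guo and Iyer \cite{GI}. In these variables the stretching term disappears. The real part of the resulting identity controls the dissipation at every Mach number. In the subsonic case the imaginary part also controls the kinetic energy. No Rayleigh--Airy iteration or boundary corrector is needed.

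\emph{(ii) Rigidity at the wall.} The errors in these identities are localized in the layer, and we remove them by compactness. Compactness was used for bounded frequencies in \cite{CWZ}. For large frequencies we observe that the limit solves the inviscid equations with $\xi\in L^2$ near the wall. This forces it to vanish, whether or not the flow has a sonic point. For bounded frequencies the limit solves \eqref{res}.

\emph{(iii) The nonlinear problem.} We measure forces in a norm that is weaker than $L^2$ away from the wall. In this norm the quadratic terms cost exactly $\nu^{-1/2}$. As in \cite{KN,LYZ}, we keep the transport of the density in the linear system, to avoid a loss of derivatives. High derivatives are estimated by reduction to a damped transport equation, in the spirit of \cite{BdV,NP}.

\medskip
\noindent\textbf{Notations.} Implicit constants depend on $U,P,\lambda,L$, but not on $\nu$ or the frequency. The viscosity is always small. We write $\hat a_k(y)$, $k\in L^{-1}\mathbb Z$, for Fourier coefficients in $x$. The inner product $\langle\cdot,\cdot\rangle$ is linear in its first argument.

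\section{The zero mode}\label{S2}
Define $Kz=\cP_{\ne}(\cI w+\nu m^2V''\sigma e_1)$ and
\begin{equation}\label{fgS}
\begin{aligned}
f(z)&=\cP_{\ne}\big[\rho^\nu F-\nabla r(\sigma)-\rho^\nu w\cdot\nabla w-m^2\sigma\,\cI w\big],\\
g(z)&=-\cP_0\big(r(\sigma)+\rho^\nu v^2\big)-m^2\int_y^\infty\cP_0(\sigma F_2),\\
S(z)&=\cP_0(\rho^\nu v\,u_{\ne})+m^2\int_y^\infty\cP_0(\sigma F_1).
\end{aligned}
\end{equation}
The continuity equation gives $\cP_0(\rho^\nu v)=0$. It also lets us put the convection in divergence form. Average the momentum equations in $x$, and integrate the first one from infinity. We find that $z\in\fX_3$ solves \eqref{P} if and only if it satisfies the continuity equation and
\begin{gather}
-\nu\cA w^*+\nabla\sigma+Kz=f(z)+\nabla g(z),\label{mom}\\
\nu u_0'=S(z)-\nu m^2\int_y^\infty V''\sigma_0 .\label{u0}
\end{gather}
We measure the mean flow by
\[
[u_0]=\nu^{\frac12}\|u_0'\|_{L^1\cap L^2}+\nu\|u_0''\| .
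\]

\begin{lemma}\label{Lu0}
Let $u_0(0)=0$ and $\varpi=\min\{1,\nu^{1/4}(1+Y)\}$. Then
\[
|u_0/V|\lesssim\nu^{-\frac12}[u_0]\,\varpi,\qquad\|(u_0/V)'\|\lesssim\nu^{-\frac12}[u_0].
\]
Moreover $\varpi\lesssim\nu^{1/4}+V$ and $\|\varpi V'\|\lesssim1$.
\end{lemma}
\begin{proof}
We have $\|u_0\|_\infty\le\nu^{-1/2}[u_0]$, and $\|u_0'\|_\infty\lesssim\nu^{-3/4}[u_0]$ by interpolation. This gives the first bound. Hardy's inequality in the variable $Y$ gives $\|(u_0/V)'\|\lesssim\sqrt\nu\|u_0''\|+\|u_0'\|$. The last two bounds follow from \eqref{U}.
\end{proof}

\section{Linear stability for non-zero modes}\label{S3}
We consider the linear system
\begin{equation}\label{lin}
\dv w+m^2V\p_xp=0,\qquad\cI w+\nabla p-\nu\cA w+\nu m^2V''p\,e_1=f,\qquad w|_{y=0}=0 .
\end{equation}
For $k\ne0$ put $\mu=\mu_k=|k|^{1/3}+|k|\sqrt\nu$ and $\kappa=\kappa_k=(|k|/\mu_k)^{1/2}$. Since $|k|\ge1/L$,
\begin{equation}\label{muk}
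1\lesssim\mu\lesssim|k|,\qquad1\lesssim\kappa\le\min\{|k|^{\frac13},\nu^{-\frac14}\},\qquad\kappa^{-\frac12}\le|k|^{-\frac16}+\nu^{\frac18}.
\end{equation}

\begin{proposition}\label{Plin}
Let $L\notin\cE$ and $k\in L^{-1}\mathbb Z\setminus\{0\}$. Let $(p,w)\in H^1(\R_+)\times H^2(\R_+)^2$ solve \eqref{lin} with $\p_x=ik$, and set $A=\Lambda\|f/(1+\kappa V)\|$. Then
\begin{gather}
\mu\|(p,w)\|+\kappa^{-1}\|(\nabla p,\cI w)\|+\nu^{\frac14}\|(\p_xw,\p_yv)\|\lesssim A,\label{la}\\
\mu^{\frac12}\|(p,v)\|_\infty+\nu^{\frac14}\mu\|w/\sqrt V\|_\infty\lesssim A,\label{lb}\\
\sqrt\nu\,\nabla w=g_1+\sqrt Vg_2\quad\text{with}\quad\mu\|g_1\|+\mu^{\frac12}\|g_2\|\lesssim A,\label{lc}\\
\|p\|_{L^\infty(0,\nu^{5/8})}\lesssim\nu^{-\frac18}|k|^{-\frac12}A\qquad\text{if }|k|\ge\nu^{-\frac34}.\label{ld}
\end{gather}
\end{proposition}

By conjugation we may take $k>0$. In the rest of this section we use the variable $Y$ and norms in $L^2(dY)$. We put $\eta=\sqrt\nu$, $\alpha=k\eta$, $\nabla=(i\alpha,\p_Y)$ and $\rho=m^2p$.

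\subsection{The displacement and the energy estimates}
Define
\[
q=\frac{iv}{\alpha U},\qquad\xi=(q'-\rho,\,-i\alpha q).
\]
The continuity equation gives $v'(0)=0$, so that $q(0)=0$. It also gives $w=U\xi+U'qe_1$. The momentum equation becomes
\begin{equation}\label{xi}
ikU^2\xi+\eta^{-1}\nabla p-\Delta w-\lambda\nabla\dv w+U''\rho e_1=f .
\end{equation}
We have $q\in H^1$ by Hardy's inequality. Since $\xi_1=U^{-2}\int_0^YU(u'-U'\rho-U''q)$, we also have $\xi\in H^1(\R_+)$.

For a real function $c(Y)$, let $\xi^c=c\xi+c'qe_1$, so that $w=\xi^U$. Direct differentiation gives
\begin{equation}\label{grad}
\dv\xi^c=-i\alpha c\rho,\qquad\nabla\xi^c=c\nabla\xi+c'B+(c'\rho+c''q)J,\qquad
B=\begin{pmatrix}-\xi_2&2\xi_1\\0&\xi_2\end{pmatrix},\quad J=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation}
In particular $u'(0)=2\xi_1(0)+\rho(0)$. With $\beta=(s-1)/2>1$, we set
\begin{gather*}
D=\|\sqrt U\nabla\xi\|^2+|\xi_1(0)|^2,\qquad\Phi=\mu^{-\frac12}\|f/(1+\kappa U)\|,\\
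E=D+k\|U\xi\|^2+\Phi^2,\qquad\ell=\|(1+Y)^{-\beta}(\xi,p)\| .
\end{gather*}
Note that $\|f\|\lesssim\sqrt k\,\Phi$.

\begin{lemma}\label{Len}
For every $m$, we have $D\lesssim\ell^2+\Lambda\Phi^2$ and $E\lesssim\Lambda(\ell^2+\Lambda\Phi^2)$.
\end{lemma}
\begin{proof}
\emph{Step 1. Interpolation.} Integrating $(Y|\xi|^2)'$ over $(0,1)$ gives
\[
\|\xi\|^2\lesssim\|\sqrt U\xi\|\|\sqrt U\xi'\|+\|\sqrt U\xi\|^2.
\]
We combine this with $\|\sqrt U\xi\|^2\le\|\xi\|\|U\xi\|$ and with $\alpha^2\|\sqrt U\xi\|^2\le D$. The result is
\begin{equation}\label{int}
\mu\|\xi\|^2+\mu^2\|\sqrt U\xi\|^2\lesssim E,\qquad\text{and}\qquad\alpha\|\xi\|^2\lesssim D\ \text{ if }\alpha\ge1 .
\end{equation}
Hence $|\langle f,\xi\rangle|\le\mu^{1/2}\Phi\,(\|\xi\|+\kappa\|U\xi\|)\lesssim\Phi E^{1/2}$.

\emph{Step 2. The pressure.} Let
\[
G=p-\eta(1+\lambda)\dv w=(1+iaU)p,\qquad a=(1+\lambda)m^2\eta\alpha,\qquad R=f-ikU^2\xi-U''\rho e_1 .
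\]
With $\omega=u'-i\alpha v$ we have $\Delta w=\nabla\dv w+(\omega',-i\alpha\omega)$. So \eqref{xi} implies
\begin{equation}\label{G}
\langle\nabla G,\nabla\psi\rangle=\eta\langle R,\nabla\psi\rangle+i\eta\alpha\,u'(0)\overline{\psi(0)}\qquad\text{for all }\psi\in H^1(\R_+).
\end{equation}
Take $\psi=G$, and use $|p|\le|G|\le\alpha^{-1/2}\|\nabla G\|$. The terms with $U''\rho$ and $\rho(0)$ are $O(\sqrt\eta)\|\nabla G\|^2$, so
\begin{equation}\label{G2}
(1-C\sqrt\eta)\|\nabla G\|\le\alpha\|U^2\xi\|+\eta\|f\|+2\eta\sqrt\alpha\,D^{\frac12}.
\end{equation}
Also $\alpha\|p\|\le\|\nabla G\|$, and $\|\nabla p\|\lesssim\|\nabla G\|$ because $a\lesssim\eta\alpha$. Therefore
\begin{gather}
\sqrt k\|p\|\le(\sup U)\sqrt k\|U\xi\|+C\Phi+C\sqrt{\eta E},\label{p1}\\
k\|p\|^2+k\alpha^{-2}\|\nabla p\|^2+\eta^{-1}\|p\|_\infty^2+\mu\ell^2\lesssim E,\label{p2}\\
\|\nabla p\|\lesssim(1+\eta\sqrt\alpha)D^{\frac12}+\eta\sqrt k\,\Phi .\label{p3}
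\end{gather}
From \eqref{int} and \eqref{p3},
\begin{equation}\label{p4}
\ell\lesssim\alpha^{-\frac12}D^{\frac12}+k^{-\frac12}\Phi\qquad\text{if }\alpha\ge1 .
\end{equation}

\emph{Step 3. The real part.} Pair \eqref{xi} with $\xi$. The first two terms give $ik(\|U\xi\|^2-m^2\|p\|^2)$, which is imaginary. By \eqref{grad} and $-i\alpha\xi_1=\xi_2'+i\alpha\rho$,
\[
-\langle\Delta w,\xi\rangle=u'(0)\overline{\xi_1(0)}+\|\sqrt U\nabla\xi\|^2+2\langle U'\xi,\xi'\rangle+\langle U'\rho+U''q,\xi_1'\rangle+\langle U'\xi_2,i\alpha\rho\rangle .
\]
We take real parts and integrate the third and fourth terms by parts. The terms with $\rho(0)$ cancel, and so do those with $U''\rho$. This leaves
\begin{equation}\label{Re}
D+\lambda\alpha^2\|\sqrt U\rho\|^2=\Re\Big[\langle f,\xi\rangle+\langle U''\xi,\xi\rangle+\langle U'\rho'+(U''q)',\xi_1\rangle-\langle U'\xi_2,i\alpha\rho\rangle\Big].
\end{equation}
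Hardy's inequality gives $\|(1+Y)^{-\beta}q/Y\|\lesssim\ell$. Since $s=2\beta+1$, we obtain $D\lesssim\Phi E^{1/2}+\ell^2+\ell\|\nabla p\|$.

Now insert \eqref{p3}. By \eqref{p2} and \eqref{muk}, $\eta\sqrt k\,\ell\lesssim E^{1/2}$. Also $\eta\sqrt\alpha\,\ell\lesssim\ell+\eta D^{1/2}+\Phi$; this is trivial for $\alpha\le1$ and follows from \eqref{p4} otherwise. Thus
\begin{equation}\label{D}
D\lesssim\ell^2+\Phi E^{\frac12}.
\end{equation}
We always have $k\|U\xi\|^2\lesssim k\alpha^{-2}D\lesssim\nu^{-1}D$. With \eqref{D}, this proves the lemma when $\Lambda=\nu^{-1}$.

\emph{Step 4. The imaginary part.} Assume $m\sup U<1$. Let $\theta>0$ be small and $\delta=\theta/\mu$. Let $\chi$ be a cutoff at scale $\delta$, with $0\le\chi\le1$, $\chi=0$ for $Y\le\delta/2$ and $\chi=1$ for $Y\ge\delta$. We pair \eqref{xi} with $\xi^\chi$ and take imaginary parts.

By \eqref{int} and \eqref{p2}, $\|(\xi,q/Y)\|^2\lesssim E/\mu$. Since $k\le\mu^3$ and $\kappa\le\mu$, we get
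\[
\Im\langle ikU^2\xi,\xi^\chi\rangle=k\|U\xi\|^2+O(\theta^2E),\qquad|\langle f,\xi^\chi\rangle|\lesssim\Phi E^{\frac12},\qquad|\langle U''\rho,\xi_1^\chi\rangle|\lesssim\sqrt\eta\,E .
\]
The pressure contributes $-km^2\int\chi|p|^2$. The term containing $\lambda$ is real.

It remains to bound $\Im\langle\nabla w,\nabla\xi^\chi\rangle$. Write $\nabla w=W_1+W_2$ and $\nabla\xi^\chi=Z_1+Z_2$, where
\begin{align*}
W_1&=U'B,&W_2&=U\nabla\xi+(U'\rho+U''q)J,\\
Z_1&=\chi'B+Y\chi''\xi_1J,&Z_2&=\chi\nabla\xi+\big(\chi'\rho+\chi''(q-Y\xi_1)\big)J .
\end{align*}
The point of this splitting is that $\langle W_1,Z_1\rangle$ is real. Since $(q-Y\xi_1)'=\rho-Y\xi_1'$, we have $|q-Y\xi_1|\lesssim Y(\|p\|_\infty+D^{1/2})$ for $Y\le1$. By \eqref{p2},
\[
\mu\|U'\rho\|^2\lesssim\mu\min(\eta,k^{-1})E\lesssim\eta^{\frac23}E.
\]
Hence, with norms taken over $Y\ge\delta/2$,
\[
\|W_1/\sqrt U\|+\|\sqrt UZ_1\|\le C_\theta E^{\frac12},\qquad\|W_2/\sqrt U\|+\|\sqrt UZ_2\|\le C_\theta\big(D^{\frac12}+\ell+\eta^{\frac13}E^{\frac12}\big).
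\]
Collecting these bounds and using \eqref{p1}, we find
\[
\big(1-m^2\sup U^2\big)k\|U\xi\|^2\le C\theta^2E+C_\theta E^{\frac12}\big(D^{\frac12}+\ell+\Phi+\eta^{\frac13}E^{\frac12}\big).
\]
Choose $\theta$ small and then $\eta$ small. Together with \eqref{D}, this gives $E\lesssim\ell^2+\Phi^2$, and the lemma follows.
\end{proof}

\subsection{Resonant frequencies}
We use the following compactness fact. Suppose that $\|(1+Y)^{-\beta}h\|+\|\sqrt Uh'\|\le C$. Then $|h(Y)|\lesssim1+|\log Y|^{1/2}+Y^{1/2}$. Since $\beta>1$, dominated convergence shows that
\begin{equation}\label{cpt}
\text{the set of such $h$ is precompact in }L^2\big((1+Y)^{-2\beta}dY\big).
\end{equation}

\begin{lemma}\label{Lres}
The set $\Sigma\cap[k_0,\infty)$ is finite for every $k_0>0$. Consequently $\cE$ has finitely many points in each bounded interval.
\end{lemma}
\begin{proof}
We first show that $\Sigma$ is bounded. Given a solution, put $q=\phi/U$, $\xi=q'-p$ and $u=U\xi+U'q$. Then \eqref{res} reads
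\begin{equation}\label{res2}
ik(U^2\xi+p)-u''+U''p=0 .
\end{equation}
If $m=1$, we integrate this equation and use $U^2\xi+p=(U^2q)'-2U'\phi+(1-U^2)p$. We find that $q(\infty)$ exists, and that \eqref{son} is equivalent to $kq(\infty)=\sqrt{i(1+\lambda)k}\,p$.

Pair \eqref{res2} with $\xi$ over $(0,Y)$, take real parts and let $Y\to\infty$. We obtain \eqref{Re} with $\alpha=0$, $f=0$ and $\rho=p$. For $m=1$ there is an additional term on the left, namely
\[
\Re\big(ikp\,\overline{q(\infty)}\big)=\sqrt{(1+\lambda)k/2}\,|p|^2\ge0.
\]
In both cases $D\lesssim\ell^2$, uniformly in $k$.

Suppose that there are solutions with $k\to\infty$, and normalize them by $\ell=1$. By \eqref{cpt}, a subsequence converges to a pair $(\xi,p)$ with $\ell=1$. Dividing \eqref{res2} by $k$ shows that the limit satisfies $U^2\xi+p=0$. Since $\xi\in L^2(0,1)$, this forces $p=0$ and $\xi=0$, a contradiction.

Now let $k$ be complex with $\Re k>0$. The operator $ikU-\p_Y^2:H^2\cap H^1_0\to L^2$ is invertible by the Lax--Milgram theorem. The map $\phi'\mapsto U'\phi$ is Hilbert--Schmidt on $L^2$. The terms involving $p$, and the relation \eqref{son}, have finite rank. So the problem for $(\phi',p)$ is an analytic family of Fredholm operators of index zero, invertible for large real $k$. By the analytic Fredholm theorem, the values of $k$ at which it is not invertible are isolated.

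Finally, $n/k\le L_1$ implies $k\ge1/L_1$. This leaves finitely many $k\in\Sigma$, and finitely many $n$ for each.
\end{proof}

\subsection{The local estimate}
\begin{lemma}\label{Lloc}
If $L\notin\cE$, then $\ell^2\lesssim\Lambda\Phi^2$. Consequently $E\lesssim\Lambda^2\Phi^2$.
\end{lemma}
\begin{proof}
If the bound fails, there is a sequence of solutions with $\nu\to0$, $\ell=1$ and $\Lambda\Phi^2\to0$. By Lemma \ref{Len}, $D\lesssim1$. By \eqref{p4}, $\alpha$ is bounded, and then $\|\nabla p\|\lesssim1$ by \eqref{p3}.

We pass to a subsequence along which $\alpha\to\alpha_*$ and $(\xi,p)$ converges as in \eqref{cpt}. Then $q$ converges locally uniformly, and $w$ is bounded in $H^1_{\rm loc}([0,\infty))$. The limit has $\ell=1$. We show that it vanishes.

\emph{Case 1: $k\to\infty$.} Divide the first component of \eqref{xi} by $k$, and multiply the second by $\eta$. Since $(k^{-1}+\eta)\|f\|\to0$, the limit satisfies
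\[
U^2\xi_1+p=0,\qquad p'=-\alpha_*^2U^2q,\qquad q'=(m^2-U^{-2})p,\qquad q(0)=0 .
\]
Since $\xi_1\in L^2(0,1)$, we must have $p(0)=0$. Near $0$ we then have $|p(Y)|\lesssim Y^3\sup_{[0,Y]}|q|$, and so $|q'(Y)|\lesssim Y\sup_{[0,Y]}|q|$. Thus $q=p=0$ near $0$. By uniqueness for linear ordinary differential equations, they vanish everywhere.

\emph{Case 2: $k$ is bounded.} We may assume that $k$ is constant, and $k\notin\Sigma$ because $L\notin\cE$. Now $\alpha\to0$ and $\|f\|=o(\Lambda^{-1/2})$. The second component of \eqref{xi} shows that the limit $p$ is constant.

We determine this constant from the far field. Let $b$ be the root with $\Re b>0$ of
\[
b^2=\alpha^2\Big(1-\frac{m^2}{1+ia}\Big).
\]
Take $\bar\psi=e^{-bY}$ in \eqref{G}, and use $\dv(U^2\xi)=-i\alpha(U^2\rho+2UU'q)$. This gives
\begin{multline}\label{far}
b\,p(0)=\alpha^2\int_0^\infty\Big[\Big(U^2-\frac{1+iaU}{1+ia}\Big)\rho+2UU'q\Big]e^{-bY}dY\\
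+i\eta\alpha\Big(u'(0)+\int_0^\infty U''\rho\,e^{-bY}dY\Big)+\eta\langle f,\nabla\psi\rangle .
\end{multline}
The integrals and $u'(0)$ are bounded, so the first two terms on the right are $O(\eta^2)$. The last term is $O(\eta^2(\Re b)^{-1/2}\|f\|)$. The size of $b$ depends on $m$:
\begin{itemize}
\item if $m<1$, then $|b|\approx\Re b\approx\eta$;
\item if $m>1$, then $|b|\approx\eta$ and $\Re b\approx\eta^3$;
\item if $m=1$, then $b=\alpha\eta\big(\sqrt{i(1+\lambda)k}+o(1)\big)$.
\end{itemize}
For $m\ge1$ we have $\|f\|=o(\eta)$. So in all three cases the last term of \eqref{far} is $o(|b|)$.

If $m\ne1$, it follows that $p=0$ in the limit. If $m=1$, note that $u''$ is bounded in $L^2(0,1)$ by \eqref{xi}, so $u'(0)$ converges. Dividing \eqref{far} by $\alpha\eta$, we obtain \eqref{son} for the limit $\phi=Uq$.

The first component of \eqref{xi} shows that $(\phi,p)$ satisfies the equation and boundary conditions in \eqref{res}. We still have to check that $\phi'\in H^2$. We know that $\phi''\in L^2$ and $|\phi|\lesssim1+Y^{3/2}$. Hence $\phi'''-ikU\phi'\in L^2$. Pair this with $\chi(Y/Y_1)^2\phi'$, where $\chi$ is a compactly supported cutoff equal to $1$ near $0$, and take imaginary parts. Letting $Y_1\to\infty$ gives $\phi'\in L^2$, and so $\phi'\in H^2$.

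Since $k\notin\Sigma$, we conclude that $\phi=0$ and $p=0$. In both cases the limit vanishes, which contradicts $\ell=1$.
\end{proof}

\subsection{Proof of Proposition \ref{Plin}}
Let $A'=\eta^{-1/2}A=\Lambda\mu^{1/2}\Phi$. Lemma \ref{Lloc} gives $\mu E\lesssim A'^2$. By \eqref{int} and \eqref{p2},
\begin{gather*}
\mu\|(\xi,p,q',q/Y)\|+\mu^{\frac32}\|\sqrt U\xi\|+\mu^{\frac12}\|\sqrt U\nabla\xi\|\lesssim A',\\
k\|(U\xi,Uq',\alpha Uq,p)\|+\eta^{-1}\|\nabla p\|\lesssim\kappa A'.
\end{gather*}
The first line and \eqref{grad} give \eqref{lc}.

Since $U\approx\min(Y,1)$, we have $\|Uq\|_\infty^2\lesssim\|Uq\|\|Uq'\|\lesssim\alpha^{-1}(\kappa A'/k)^2$. By Hardy's inequality,
\[
k\|U'q\|\lesssim k\big(\|Uq'\|+|q(1)|\big)\lesssim(1+\alpha^{-\frac12})\kappa A'\lesssim\nu^{-\frac14}A'.
\]
As $\cI w=ikU^2\xi$, this proves \eqref{la}; the bound for $\p_yv$ comes from the continuity equation. Next,
\[
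\|v\|_\infty=\alpha\|Uq\|_\infty,\qquad\|p\|_\infty^2\lesssim\eta E,\qquad\|w/\sqrt U\|_\infty^2\lesssim\|\xi\|^2+\|\sqrt U\xi\|\|\sqrt U\xi'\|+\|q'\|^2,
\]
which proves \eqref{lb}.

Finally, take $\psi=e^{-\alpha|Y-Y_0|}+e^{-\alpha(Y+Y_0)}$ in \eqref{G}. The left side equals $2\alpha G(Y_0)$. We have $\|R/(1+\kappa U)\|\lesssim A'$ and $|u'(0)|\lesssim\alpha^{-1/2}A'$. Therefore
\[
|p(Y_0)|\lesssim\eta\int_0^\infty e^{-\alpha|Y-Y_0|}|R|\,dY+\eta|u'(0)|\lesssim\eta\alpha^{-\frac12}\big(1+\kappa Y_0+\kappa/\alpha\big)A' .
\]
If $Y_0\le\nu^{1/8}$ and $k\ge\nu^{-3/4}$, the bracket is $O(\nu^{-1/8})$. This is \eqref{ld}.\qed

\section{Nonlinear stability}\label{S4}
We return to the variables $(x,y)$, and assume that $L\notin\cE$.

\subsection{Norms and product estimates}
Define the seminorms
\[
\|a\|_*^2=\sum_{k\ne0}\Big\|\frac{\hat a_k}{1+\kappa_kV}\Big\|^2,\qquad\|a\|_\kappa^2=\sum_{k\ne0}\kappa_k^{-2}\|\hat a_k\|^2 ,
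\]
and the norms
\begin{gather*}
\|a\|_\cV=\|a\|_{L^\infty_yL^3_x}+\nu^{\frac18}\|a\|_{L^\infty_yL^6_x},\qquad\|a\|_\cW=\|a\|_{L^\infty_yL^6_x}+\nu^{\frac18}\|a\|_\infty,\\
\|a\|_\cG=\inf\big(\|a_1\|_{L^2_yL^6_x}+\|a_2\|_{L^2_yL^3_x}\big),\qquad\|a\|_Z=\inf\big(\|a_1\|+\|a_2\|_{L^2_yL^{3/2}_x}+\nu^{\frac18}\|a_2\|\big).
\end{gather*}
The infima are over all $a_1,a_2\ge0$ with $|a|\le a_1+\sqrt Va_2$. These four norms are monotone in $|a|$, and $\cP_0$ is bounded for each of them.

We use \eqref{muk}, the inequality $1+\kappa V\ge\sqrt{\kappa V}$, and the embedding $L^{3/2}(\mathbb T_L)\subset H^{-1/6}(\mathbb T_L)$. They give
\begin{equation}\label{Z}
\|a\|_\kappa\lesssim\|a\|_*\lesssim\|a\|_Z,\qquad\nu^{\frac18}\|a\|+\|\cP_0a\|\lesssim\|a\|_Z,\qquad\|\varpi a\|_*\lesssim\|a\|_\kappa .
\end{equation}
For $z=(\sigma,w)\in\fX_j$, $j=2,3$, we put
\begin{equation}\label{Nj}
\begin{aligned}
N_0(z)={}&\|(\sigma,w^*)\|+\|\sigma_0\|_{H^1}+[u_0]+\|(\nabla\sigma,\cI w)\|_\kappa+\nu^{\frac14}\|(\p_xw,\p_yv)\|+\|(\sigma,v)\|_\cV\\
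&+\nu^{\frac14}\|w^*/\sqrt V\|_\cW+\nu^{\frac12}\|\nabla w^*\|_\cG+\nu^{\frac14}\sum_{0<|k|\le1/\nu}\|\hat\sigma_k\|_{L^\infty(0,\nu^{5/8})},\\
N_j(z)={}&N_0(z)+\nu^{\frac14}\big(\|\nabla\sigma\|_{j-1}+\nu\|\nabla^2w\|_{j-1}\big).
\end{aligned}
\end{equation}
For fixed $\nu$, the norm $N_j$ is equivalent to the natural norm of $\fX_j$.

\begin{lemma}\label{Llin}
If $(p,w)\in H^1(\Omega)\times H^2(\Omega)^2$ has no zero mode and solves \eqref{lin}, then $N_0(p,w)\lesssim\Lambda\|f\|_*$.
\end{lemma}
\begin{proof}
We sum the bounds of Proposition \ref{Plin} over $k$. For the mixed norms we use $H^{1/6}\subset L^3$ and $H^{1/3}\subset L^6$ on $\mathbb T_L$, together with
\[
\mu_k\ge|k|^{\frac13},\qquad\mu_k\ge\nu^{\frac14}|k|^{\frac23},\qquad\sum_{k\ne0}\mu_k^{-2}\lesssim\nu^{-\frac14}.
\]
For the last term of $N_0$ we use the Cauchy--Schwarz inequality. The range $|k|\le\nu^{-3/4}$ costs $\nu^{-1/4}$ by \eqref{lb}. The range $\nu^{-3/4}<|k|\le\nu^{-1}$ costs $\nu^{-1/8}|\log\nu|^{1/2}$ by \eqref{ld}.
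\end{proof}

Let $\{a\}=\|a\|_\infty+\|\nabla a\|_1$. The Sobolev inequalities in the variables $(x,y)/\nu$ have constants independent of $\nu$. They give
\begin{equation}\label{sob}
\begin{gathered}
\|ac\|_i\lesssim\{a\}\|c\|_i\quad(i\le2),\qquad\nu\|ac\|_i\lesssim\|a\|_{i+1}\|c\|_{i+1}\quad(i\le1),\qquad\nu\|ac\|_1\lesssim\|a\|_2\|c\|_1,\\
\|a\|_{L^\infty_yL^n_x}\lesssim\nu^{\frac1n-1}\|a\|_1\quad(n=3,6),\qquad\|a\|_{L^2_yL^3_x}\lesssim\nu^{-\frac16}\|a\|_1 .
\end{gathered}
\end{equation}
By Hardy's inequality and \eqref{U},
\begin{equation}\label{I}
\|\cI w\|_{j-1}\lesssim\|(\p_xw,\p_yv)\|_{j-1},\qquad\nu\|V''\sigma\|_{j-1}\lesssim\|\sigma\|_{j-1}.
\end{equation}

\begin{lemma}\label{Lprod}
Let $z,z^a,z^b\in\fX_j$, and write $N_j=N_j(z)$, $N_j^a=N_j(z^a)$ and $N_j^b=N_j(z^b)$. Then
\begin{gather}
\|\sigma\|_\infty\lesssim\nu^{-\frac5{16}}N_2,\qquad\{\sigma\}+\{w\}\lesssim\nu^{-\frac12}N_2,\label{b0}\\
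\|(\nabla\sigma,\p_xw,\p_yv,\cI w,\nu\nabla^2w)\|_{j-1}\lesssim\nu^{-\frac14}N_j,\label{b00}\\
\big\|(|\sigma|+|w^*|)\,c\big\|_Z\lesssim\nu^{-\frac14}N_2\|c\|,\qquad\|c\,\nabla w\|_Z\lesssim\nu^{-\frac12}N_2\|c\|_\cV,\label{b1}\\
\|u_0^a\p_xw^b\|_*\lesssim\nu^{-\frac12}N_2^aN_2^b,\qquad\|v^a\nabla w^b\|_{j-1}\lesssim\nu^{-\frac34}N_j^aN_j^b .\label{b2}
\end{gather}
\end{lemma}
\begin{proof}
Since $\|\hat\sigma_k\|_\infty\le|k|^{-1/2}\|\widehat{\nabla\sigma}_k\|$, splitting the sum at $|k|=1/\nu$ gives
\[
\|\sigma_{\ne}\|_\infty\lesssim|\log\nu|^{\frac12}\|\nabla\sigma\|_1,\qquad\sum_{|k|>1/\nu}\|\hat\sigma_k\|_\infty\lesssim\nu\|\nabla^2\sigma\| .
\]
The bounds \eqref{b0} and \eqref{b00} now follow from \eqref{Nj} and \eqref{I}. We also obtain $|\sigma|\lesssim\nu^{-1/4}N_2$ on $\{y\le\nu^{5/8}\}$.

On $\{y\ge\nu^{5/8}\}$ we have $\sqrt V\gtrsim\nu^{1/16}$. Moreover $\nu^{-1/16}\|\sigma\|_\cW\lesssim\nu^{-1/4}N_2$ by \eqref{b0}. H\"older's inequality gives $\|\sqrt Vac\|_Z\le\|a\|_\cW\|c\|$, and the first bound in \eqref{b1} follows. The second follows from $\|ac\|_Z\le\|a\|_\cG\|c\|_\cV$, which is again H\"older's inequality.

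For the first bound in \eqref{b2}, write $u_0^a\p_xw^b=(u_0^a/V)(\cI w^b-v^bV'e_1)$. By Lemma \ref{Lu0} and \eqref{Z},
\[
\|u_0^a\p_xw^b\|_*\lesssim\nu^{-\frac12}[u_0^a]\big(\|\cI w^b\|_\kappa+\|v^b\|_{L^\infty_yL^2_x}\big).
\]
For the second, \eqref{Z} and \eqref{b1} give $\|v^a\nabla w^b\|\lesssim\nu^{-5/8}N_2^aN_2^b$. By \eqref{sob},
\[
\nu\|\nabla(v^a\nabla w^b)\|_{j-2}\lesssim\{v^a\}\,\nu\|\nabla^2w^b\|_{j-2}+\|\nabla v^a\|_{j-1}\|\nabla w^b\|_{j-1}\lesssim\nu^{-\frac34}N_j^aN_j^b .\qedhere
\]
\end{proof}

For a triple $(f,g,S)$, where $f$ has no zero mode and $g,S$ depend only on $y$, set
\[
\|(f,g,S)\|_{[j]}=\|f\|_*+\|g\|_{H^1}+\nu^{-\frac12}\|S\|_{L^1\cap L^2}+\|S'\|+\nu^{\frac14}\|(f,g',S')\|_{j-1}.
\]

\begin{lemma}\label{Lnl}
Let $\mathcal N(z)=(f(z),g(z),S(z))$ be given by \eqref{fgS}, and put $\eps=\|F\|_\cF$. If $N_3(z)$ and $N_3(\tilde z)$ are at most $\nu^{1/2}$, then
\begin{align*}
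\|\mathcal N(z)\|_{[3]}&\lesssim\eps+\nu^{-\frac12}N_3(z)^2,\\
\|\mathcal N(z)-\mathcal N(\tilde z)\|_{[2]}&\lesssim\nu^{-\frac12}\big(\eps+N_2(z)+N_2(\tilde z)\big)N_2(z-\tilde z).
\end{align*}
\end{lemma}
\begin{proof}
Leave aside the terms containing $F$ and the term $u_0\p_xw$. Every other term of $f$, $g'$ and $S'$ is a projection of a product $aX$. The factor $a$ is a smooth function of $\sigma$ or a component of $w$. The factor $X$ is of one of two types:
\begin{itemize}
\item a component of $(\sigma,w^*)$ times a component of $(\nabla\sigma,\p_xw,\p_yv,\cI w)$;
\item a component of $v\nabla w$ or of $v\nabla w^*$.
\end{itemize}
By Lemma \ref{Lprod} and \eqref{sob}, $X$ is a bilinear expression with
\[
\|X(z^a,z^b)\|_Z+\nu^{\frac14}\|X(z^a,z^b)\|_{j-1}\lesssim\nu^{-\frac12}N_j^aN_j^b.
\]
Multiplication by $a$ costs a factor $\{a\}$ in both norms. Here $\{a(z)\}\lesssim1$ and $\{a(z)-a(\tilde z)\}\lesssim\nu^{-1/2}N_2(z-\tilde z)$. In view of \eqref{Z}, these terms obey both estimates. So does $u_0\p_xw$, by \eqref{b2}, \eqref{sob} and \eqref{b00}.

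For the undifferentiated terms of $g$ and $S$ we use
\[
\|\cP_0(ac)\|_{L^1}\lesssim\|a\|\|c\|,\qquad\|\cP_0(ac)\|\lesssim\|a\|_{L^\infty_yL^2_x}\|c\|.
\]
Finally, $\|\sigma F\|+\nu^{1/4}\|\sigma F\|_{j-1}\lesssim\{\sigma\}\eps$. By Hardy's inequality,
\[
\Big\|\int_y^\infty\cP_0(\sigma F)\Big\|_{L^1\cap L^2}\lesssim\|y\,\cP_0(\sigma F)\|_{L^1\cap L^2}\lesssim N_0(z)\,\eps .
\]
These two expressions are linear in $\sigma$, so both estimates hold for them as well.
\end{proof}

\subsection{The modified linear system}
Given $\bar z,z^a,z^b$, we look for $z=(\sigma,w)$ with $u_0=0$ and
\begin{equation}\label{ML}
\begin{cases}
\dv w+m^2V\p_x\sigma+m^2\dv(\sigma\bar w)=-m^2\dv(\sigma^aw^b),\\
-\nu\cA w+\nabla\sigma+Kz=f+\nabla g,\qquad w|_{y=0}=0 .
\end{cases}
\end{equation}
Here $f=f_{\ne}\in H^2$ and $g=g(y)\in H^3$. The right side of the first equation is needed only for differences of solutions.

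\begin{proposition}\label{PML}
Let $N_3(\bar z)\le\eps_1\Lambda^{-1}\nu^{1/2}$, with $\eps_1$ small.
\begin{itemize}
\item[(i)] If $z\in\fX_2$ solves \eqref{ML}, then $N_2(z)\lesssim\Lambda\big(\|(f,g,0)\|_{[2]}+\nu^{-1/2}N_3(z^a)N_2(z^b)\big)$.
\item[(ii)] If $z^a=0$, then \eqref{ML} has a unique solution $z\in\fX_3$, and $N_3(z)\lesssim\Lambda\|(f,g,0)\|_{[3]}$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $M=\nu^{-1/2}\big(N_2(z)N_2(\bar z)+N_2(z^a)N_2(z^b)\big)$.

\emph{Step 1. Low order estimate.} Let
\[
h=\sigma\bar w^*+\sigma^a(w^b)^*,\qquad\gamma=(\sigma\bar u_0+\sigma^au_0^b)/V .
\]
The continuity equation reads $\dv(w+m^2h)+m^2V\p_x(\sigma+\gamma)=0$. Hence $(p,\tilde w)=\cP_{\ne}(\sigma+\gamma,w+m^2h)$ solves \eqref{lin} with the force
\[
f+\cP_{\ne}\big[m^2(\cI h-\nu\cA h)+\nabla\gamma+\nu m^2V''\gamma e_1\big].
\]
We claim that
\begin{equation}\label{h}
\|\cI h\|_Z+\nu\|\nabla^2h\|_Z+\|\nabla\gamma\|_*+\|\gamma\|+N_0(\gamma_{\ne},h^*)\lesssim M .
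\end{equation}
It suffices to treat the terms $h=\sigma\bar w^*$ and $\gamma=\sigma\bar u_0/V$.

We have $\cI h=V\bar w^*\p_x\sigma+\sigma\cI\bar w^*$. This and the terms $\nu\bar w^*\nabla^2\sigma$ and $\nu\sigma\nabla^2\bar w^*$ are covered by the first bound in \eqref{b1}. The term $\nu\nabla\sigma\nabla\bar w^*$ is covered by the second, since $\|\nu\nabla\sigma\|_\cV\lesssim N_2(z)$ by \eqref{sob}. By Lemma \ref{Lu0} and \eqref{Z},
\[
\|\nabla\gamma\|_*+\|\gamma\|\lesssim\nu^{-\frac12}[\bar u_0]\big(\|\nabla\sigma\|_\kappa+\|\sigma\|_{L^\infty_yL^2_x}+\|\sigma\|\big)\lesssim M .
\]

It remains to bound $N_0(\gamma_{\ne},h^*)$. Its term $\|(\nabla\gamma,\cI h)\|_\kappa$ is controlled by what we just proved. The other terms containing $\gamma$ are controlled because $\bar u_0/V$ depends only on $y$ and is $O(\nu^{-1/2}N_2(\bar z))$. For the other terms containing $h$ we use the product rule, \eqref{b0}, \eqref{b00} and
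\[
\|\bar w^*/\sqrt V\|_\infty\le\nu^{-\frac38}N_2(\bar z),\qquad\nu^{\frac14}\|\sigma\|_\cW+\nu^{\frac12}\|\nabla\sigma\|_{L^2_yL^3_x}\lesssim N_2(z).
\]
The last of these places $\bar w^*\nabla\sigma$ in $\cG$. This proves \eqref{h}.

The zero mode of \eqref{ML} gives $v_0=-m^2\cP_0h_2$ and $\sigma_0=g+(1+\lambda)\nu v_0'$. By \eqref{Z} and \eqref{h},
\begin{equation}\label{s0}
\|\sigma_0\|_{H^1}\lesssim\|g\|_{H^1}+M .
\end{equation}
Now $z=(p-\gamma_{\ne}+\sigma_0,\ \tilde w-m^2h^*)$. So Lemma \ref{Llin} yields
\begin{equation}\label{low}
N_0(z)\lesssim\Lambda\big(\|f\|_*+\|g\|_{H^1}+M\big).
\end{equation}

\emph{Step 2. High order estimate.} We apply Lemma \ref{LA} with $b=\bar w$, $R=f-Kz$ and $h=-m^2\sigma^aw^b$. By \eqref{I} and interpolation, for every $\delta>0$,
\[
\|Kz\|_{j-1}\le\delta\nu\|\nabla^2w\|_{j-1}+C\nu\|\nabla\sigma\|_{j-1}+C_\delta\big(\|(\p_xw,\p_yv)\|+\|\sigma\|\big).
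\]
The first two terms are absorbed. By \eqref{sob}, \eqref{b0} and \eqref{b00},
\[
\nu\|\nabla^2\bar w\|_2\{\sigma\}\lesssim\nu^{-\frac34}N_3(\bar z)N_2(z),\qquad\nu\|\nabla^2(\sigma^aw^b)\|_1\lesssim\nu^{-\frac34}N_3(z^a)N_2(z^b).
\]
So if $j=2$, or if $j=3$ and $z^a=0$, then
\[
N_j(z)\lesssim N_0(z)+\nu^{\frac14}\|(f,g')\|_{j-1}+\nu^{-\frac12}\big(N_3(\bar z)N_2(z)+N_3(z^a)N_2(z^b)\big).
\]
We insert \eqref{low} and absorb the term $C\eps_1N_2(z)$. This proves (i), and the estimate and uniqueness in (ii).

\emph{Step 3. Existence.} In this step constants may depend on $\nu$. Let $X=\{z\in\fX_2:u_0=0\}$. For $t\in[0,1]$, let $\mathcal S_t(R,g)$ be the solution given by Lemma \ref{LA} with $b=t\bar w$ and $h=0$. Since $K$ maps $X$ into $H^2$, the operator $Q_t=\mathcal S_t(K\,\cdot\,,0)$ is bounded from $X$ to $\fX_3$. We have to solve $(I+Q_1)z=\mathcal S_1(f,g)$, and any solution in $X$ lies in $\fX_3$.

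The difference $Q_tz-Q_{t'}z$ solves \eqref{A} with $b=t\bar w$, $R=0$, $g=0$ and $h=(t'-t)m^2\tilde\sigma\bar w$. Here $\tilde\sigma\in H^3$ is the density component of $Q_{t'}z$. So $t\mapsto Q_t$ is Lipschitz in the operator norm of $X$.

If $\zeta=(I+Q_t)z$, then $z-\zeta$ solves \eqref{ML} with $t\bar z$ in place of $\bar z$, with $z^a=0$, $f=-K\zeta$ and $g=0$. By (i), $N_2(z)\le C_\nu N_2(\zeta)$, uniformly in $t$. By the method of continuity it suffices to show that $I+Q_0$ is onto. Its range is closed, so we may check this on each Fourier mode.

On the zero mode, $Q_0=0$. On a mode $k\ne0$, write $Q_0=Q'+Q''$ with $Q'z=\mathcal S_0(ikVw,0)$. The operator $Q''$ is compact, because $z\mapsto(vV',V''\sigma)$ is compact into $H^1$. For $\vartheta\in[0,1]$, consider
\[
\dv w+ikm^2V\sigma=0,\qquad ik\vartheta Vw-\nu\cA w+\nabla\sigma=\tilde f,\qquad w(0)=0 .
\]
Pairing with $w$ and taking real parts gives $\nu\|\nabla w\|^2\le\|\tilde f\|\|w\|$. Lemma \ref{LA} then bounds $(\sigma,w)$ in $X$ by $\|\tilde f\|_{H^1}$. As above, $I+\vartheta Q'$ is bounded below uniformly in $\vartheta$, so $I+Q'$ is invertible. Hence $I+Q_0$ is Fredholm of index zero on this mode. It is injective, and therefore onto.
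\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The statement on $\cE$ is Lemma \ref{Lres}. Let $\eps=\|F\|_\cF$, and let $\mathcal B$ be the ball $N_3\le\eps_1\Lambda^{-1}\nu^{1/2}$.

For $\bar z\in\mathcal B$ we define $\Gamma\bar z=(\sigma,w^*+u_0e_1)$ as follows. The pair $(\sigma,w^*)$ solves \eqref{ML} with $z^a=0$, $f=f(\bar z)$ and $g=g(\bar z)$. Then $u_0$ is given by $u_0(0)=0$ and
\[
\nu u_0'=S(\bar z)-\nu m^2\int_y^\infty V''\sigma_0 .
\]
By Section \ref{S2}, the solutions of \eqref{P} in $\mathcal B$ are exactly the fixed points of $\Gamma$.

By \eqref{U}, we have $\|yV''\|_{L^1}\lesssim1$, $\|yV''\|\lesssim\nu^{-1/4}$ and $\nu\|V''\|\lesssim\nu^{1/4}$. Hardy's inequality and \eqref{I} then give
\[
N_j(0,u_0e_1)\lesssim\|(0,0,S(\bar z))\|_{[j]}+\nu^{\frac14}N_j(\sigma,0).
\]
So Proposition \ref{PML}(ii) and Lemma \ref{Lnl} yield
\begin{equation}\label{G1}
N_3(\Gamma\bar z)\le C_1\Lambda\big(\eps+\nu^{-\frac12}N_3(\bar z)^2\big).
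\end{equation}
If $\eps_1$ is small and $\eps_0\ll\eps_1$, then $\Gamma$ maps $\mathcal B$ into itself.

Let $\bar z,\bar z'\in\mathcal B$. With its mean flow removed, the difference $\Gamma\bar z-\Gamma\bar z'$ solves \eqref{ML} with $z^a=\Gamma\bar z'$ and $z^b=\bar z-\bar z'$. Its data are $f(\bar z)-f(\bar z')$ and $g(\bar z)-g(\bar z')$. By Proposition \ref{PML}(i) and Lemma \ref{Lnl},
\[
N_2(\Gamma\bar z-\Gamma\bar z')\le C(\eps_0+\eps_1)N_2(\bar z-\bar z')\le\tfrac12N_2(\bar z-\bar z').
\]
The ball $\mathcal B$ is complete for $N_2$, by weak lower semicontinuity of the top order norms. Hence $\Gamma$ has exactly one fixed point $z$ in $\mathcal B$.

By \eqref{G1}, $N_3(z)\le2C_1\Lambda\eps$. This gives the first bound in \eqref{main}. For the second, apply Lemma \ref{Lnl} with $\tilde z=0$, and note that $g(0)=S(0)=0$. With \eqref{u0} and \eqref{s0}, this gives
\[
\|u_0\|_\infty\lesssim\nu^{-1}\|S(z)\|_{L^1}+\|\sigma_0\|_\infty\lesssim\nu^{-1}N_2(z)\big(N_2(z)+\eps\big)\lesssim\nu^{-1}\Lambda^2\eps^2 .\qed
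\]

\begin{remark}\label{inc}
Section \ref{S3} and the existence argument for $\bar z=0$ apply without change when $m=0$. The system \eqref{P} with $m=0$ and $r=0$ is the incompressible one. Its only nonlinear terms are $w\cdot\nabla w$ and $\cP_0(vu_{\ne})$, and $\sigma_0=-\cP_0(v^2)$ is determined afterwards. The estimates \eqref{b1} for $w$ and the first bound in \eqref{b2} use only $N_0$. So the iteration can be run in the norm $N_0$. For $L\notin\cE$, $\cP_0F=0$ and $\|F\|\le\eps_0\nu^{1/2}$, it gives a solution with $N_0(z)\lesssim\|F\|$. No weight or derivative of $F$ is needed.
\end{remark}

\section{Sharpness: proof of Theorem \ref{T2}}\label{S5}
\subsection{Exact solutions}
Let $\psi\in C^5(\overline\Omega)$ be small and supported in $\{y\le2\}$, with $\cP_0\psi=0$ and $\psi=\p_y\psi=0$ on $y=0$. Define $\rho^\nu=\rho^\nu(y)$ near $1$, and then $w^*$, by
\[
P(\rho^\nu)-P(1)+\frac{\cP_0\big((\p_x\psi)^2\big)}{\rho^\nu}=0,\qquad w^*=\frac{(\p_y\psi,-\p_x\psi)}{\rho^\nu}.
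\]
Define $u_0$ by $u_0(0)=0$ and \eqref{u0}, with $S=\cP_0(\rho^\nu vu_{\ne})$. The continuity equation holds. We define $F$ by the momentum equation in \eqref{P}. The choices of $\rho^\nu$ and $u_0$ give $\cP_0(\rho^\nu F)=0$. Since $\rho^\nu$ does not depend on $x$, we get
\begin{equation}\label{F}
\cP_0F=0,\qquad F=\cP_{\ne}\big[\cI w+w\cdot\nabla w-(\nu/\rho^\nu)\cA w\big].
\end{equation}

\emph{Proof of} (i). Take $\psi=\delta\sqrt\nu\,\chi(y)\cos(x/L-y)$, where $\chi\in C_c^\infty(1,2)$ is real and $\int\chi^2=2L$. Then $\rho^\nu=1+O(\delta^2\nu)$ and
\[
S=\frac{\delta^2\nu\chi^2}{2L\rho^\nu}.
\]
By \eqref{U}, the first three derivatives of $V$ are bounded on $[1,2]$, uniformly in $\nu$. Hence $u_0=O(\delta^2)$ in $C^3$, and $u_0(+\infty)\to\delta^2$. The force \eqref{F} is supported in $\{1\le y\le2\}$ and is $O(\delta\sqrt\nu)$ in $C^2$. Also $N_3(z)\lesssim\delta\sqrt\nu$. So for small $\delta$, this $z$ is the solution of Theorem \ref{T1}.

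\emph{Proof of} (ii). Let $k\in\Sigma\cap L^{-1}\mathbb Z$, and let $\phi\ne0$ solve \eqref{res} with $p=0$. The derivatives of $\phi$ of orders one to four are bounded. Since $\phi'\in L^2$, we have $\phi(Y)=o(\sqrt Y)$ as $Y\to\infty$. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and supported in $[0,2)$, and take
\[
\psi=t\sqrt\nu\,\chi(y)\Re\big(\phi(y/\sqrt\nu)e^{ikx}\big).
\]
Fix $\nu$ and let $t\to0$. Then $N_3(z)=O(t)$, while $\rho^\nu-1$ and $u_0$ are $O(t^2)$. So $F/t$ tends to the residual of the linearized momentum equations.

By \eqref{res}, the terms of order one in this residual cancel. Each remaining term is $\sqrt\nu$ times a bounded coefficient times one of $\phi,\phi',\phi''$. Each derivative costs at most $\nu^{-1/2}$. Hence
\[
\lim_{t\to0}t^{-1}\|F\|_\cF\lesssim\sqrt\nu\Big(1+\sup_{Y\le2/\sqrt\nu}|\phi|\Big)=o(\nu^{\frac14}),\qquad\lim_{t\to0}t^{-1}\|u_{\ne}\|\gtrsim\nu^{\frac14}.
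\]
Choosing $t=t(\nu)$ small enough proves (ii).

\subsection{Profiles with and without resonances}
\emph{Proof of} (iii). Call $\tau\ne0$ an eigenvalue of $U$ if
\[
\tau(U\phi'-U'\phi)=\phi''',\qquad\phi(0)=\phi'(0)=0,\qquad\phi'\in H^2,
\]
has a nonzero solution. Put $q=\phi/U$ and $\xi=q'$. As in Lemma \ref{Lres},
\begin{equation}\label{tau}
(\Re\tau)\|U\xi\|^2+\|\sqrt U\xi'\|^2+|\xi(0)|^2=2\int U''|q'|^2+\Re\int U'''q\,\bar q' .
\end{equation}

Let $U_0=1-e^{-Y}$, and put $I_0=\int e^{-Y}|q|^2$ and $I_1=\int e^{-Y}|q'|^2$. Then $I_0=2\Re\int e^{-Y}q\bar q'\le2\sqrt{I_0I_1}$, so $I_0\le4I_1$. The right side of \eqref{tau} equals $-2I_1+I_0/2\le0$. Hence $U_0$ has no eigenvalue with $\Re\tau\ge0$. In particular $\cE$ is empty for $U_0$.

Next we construct a profile with a positive eigenvalue. Take a smooth $\phi$, positive on $(0,\infty)$, equal to $Y^2+Y^5$ near $0$ and to $1$ for large $Y$. For $\tau>0$ set
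\[
W=\phi\Big(1+\frac1\tau\int_Y^\infty\frac{\phi'''}{\phi^2}\Big).
\]
Near $0$ the integral is $60/Y$ plus a smooth function. So $W$ is smooth, $W(0)=0$, $W'(0)=60/\tau$, and $W=1$ for large $Y$. The integral is bounded below, so $W>0$ on $(0,\infty)$ if $\tau$ is large. By construction, $\tau(W\phi'-W'\phi)=\phi'''$. After a dilation of $Y$ we obtain a profile $U_1$ that satisfies \eqref{U} and has a positive eigenvalue.

The profiles $U_t=(1-t)U_0+tU_1$ satisfy \eqref{U} uniformly in $t\in[0,1]$. We claim that their eigenvalues with $\Re\tau\ge0$ lie in a fixed annulus. Large eigenvalues are excluded by \eqref{tau} and the compactness argument of Lemma \ref{Lres}. For small ones, pair the equation with $\phi'$. Since $\int Y^2|U'|<\infty$, we get
\[
\|\phi''\|^2\le|\tau|\int|U'\phi\phi'|\le C|\tau|\,\|\phi''\|^2 .
\]

The operator $\phi'\mapsto\tau(U_t\phi'-U_t'\phi)-\phi'''$ is Fredholm of index zero and analytic in $\tau\notin(-\infty,0]$. It is norm continuous in $t$. We use the operator Rouch\'e theorem \cite{GS}: for such a family, the number of eigenvalues inside a contour, counted with multiplicity, is constant in $t$ as long as none lies on the contour.

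This number is $0$ for $U_0$ and positive for $U_1$, when the contour bounds the right half of a slightly larger annulus. So some $U_t$ has an eigenvalue $ik$ with $k$ real and nonzero. By conjugation we may take $k>0$. Then $k\in\Sigma$, and $\cE$ is not empty.\qed

\section{Appendix}
\subsection{The Stokes system with transport}
We use the following classical result for the Stokes system in a half-space; see \cite[Chapter IV]{Ga}. On a mode $k\ne0$, the problem
\[
-\nu\Delta w+\nabla\sigma=R,\qquad\dv w=d,\qquad w(0)=0
\]
has a unique solution, and for $i\ge0$,
\begin{equation}\label{St}
\nu\|\nabla^{i+2}w\|+\|\nabla^{i+1}\sigma\|\lesssim\|\nabla^iR\|+\nu\|\nabla^{i+1}d\| .
\end{equation}
By scaling, the constant does not depend on $k$ or $\nu$.

\begin{lemma}\label{LA}
Let $j\in\{2,3\}$. Let $b|_{y=0}=0$ and $\|b\|_\infty+\|\nabla b\|_3\le\eps_2$, with $\eps_2$ small. Let $R=R_{\ne}\in H^{j-1}$, $g\in H^j(\R_+)$ and $h\in H^{j+1}\cap H^1_0$. Then
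\begin{equation}\label{A}
\dv\big(w+m^2\sigma(Ve_1+b)\big)=\dv h,\qquad-\nu\cA w+\nabla\sigma=R+\nabla g,\qquad w|_{y=0}=0,\quad u_0=0
\end{equation}
has a unique solution in $H^j\times H^{j+1}$. For fixed $\nu$ the solution map is bounded, uniformly in $b$. Moreover,
\[
\|\nabla\sigma\|_{j-1}+\nu\|\nabla^2w\|_{j-1}\lesssim\|(R,g')\|_{j-1}+\nu\|\nabla^2h\|_{j-1}+\nu\|\nabla^2b\|_2\{\sigma\}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1. Reduction to a scalar equation.} On a mode $k\ne0$, let $\Pi$ be the orthogonal projection of $L^2(\R_+)$ onto $e^{-|k|y}$. On the zero mode let $\Pi=0$. Let $\sigma_R$ be the Stokes pressure for the force $R$ and $d=0$. We claim that, with $d=\dv w$, the momentum equation gives
\begin{equation}\label{cos}
\sigma=\nu(1+\lambda+\Pi)d+\sigma_R+g .
\end{equation}
This is clear on the zero mode. By linearity and conjugation, it remains to treat $k>0$ and $R=0$.

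Put $G=\sigma-\nu(1+\lambda)d$ and $\omega=u'-ikv$. Then $ikG=\nu\omega'$ and $G'=-ik\nu\omega$. So both are multiples of $e^{-ky}$, and $G=i\nu\omega$. Since $w(0)=0$, integration by parts gives $\int\omega e^{-ky}=-i\int d\,e^{-ky}$. Hence $G=\nu\Pi d$, which is \eqref{cos}.

With $c=(2+\lambda)^{-1}\le\frac12$, the identity \eqref{cos} is equivalent to
\begin{equation}\label{d}
(1+\lambda)\nu d=(1-c\Pi)(\sigma-\sigma_R-g).
\end{equation}
Put $\mathbf a=(1+\lambda)m^2(Ve_1+b)$. The continuity equation becomes
\begin{equation}\label{tr}
\sigma+\nu\dv(\mathbf a\sigma)=c\Pi\sigma+T,\qquad T=(1-c\Pi)(\sigma_R+g)+(1+\lambda)\nu\dv h .
\end{equation}
Conversely, let $\sigma\in H^j$ solve \eqref{tr}, and define $d\in H^j$ by \eqref{d}. We recover $w_{\ne}$ from the Stokes system with divergence $d_{\ne}$ and force $R+\lambda\nu\nabla d_{\ne}$. We set $v_0=\cP_0(h_2-m^2\sigma b_2)$, so that $v_0\in L^2$ and $v_0'=d_0$. This gives a solution of \eqref{A}.

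\emph{Step 2. Solution of \eqref{tr}.} We use the variables $(x,y)/\nu$. For $i\le3$, equip $H^i$ with the norm
\[
|\varsigma|_i^2=\sum_{i_1+i_2\le i}2^{-i_2}\|\p_x^{i_1}\p_y^{i_2}\varsigma\|^2 .
\]
Since $\|\p_x^{i_1}\p_y^{i_2}\Pi\varsigma\|\le\|\p_x^{i_1+i_2}\varsigma\|$, we have $|c\Pi\varsigma|_i\le2^{-1/2}|\varsigma|_i$.

The field $\mathbf a$ is tangent to the boundary. Its gradient is the sum of a term of size $O(\sqrt\nu)$ in $W^{3,\infty}$, which comes from the divergence-free field $Ve_1$, and a term of size $O(\eps_2)$ in $H^3$. Put $\delta=\eps_2+\sqrt\nu$. By the standard energy estimate, the flow of $\p_t\varsigma+\dv(\mathbf a\varsigma)=0$ has norm at most $e^{C\delta t}$ for $|\cdot|_i$. Integrating against $e^{-t}$ shows that $(1+\dv(\mathbf a\,\cdot))^{-1}$ has norm at most $(1-C\delta)^{-1}$. So \eqref{tr} has a unique solution in $H^j$, by contraction.

\emph{Step 3. The estimate.} For $\p=\p_x$ or $\p_y$, we have
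\[
\p\sigma+\dv(\mathbf a\,\p\sigma)=c\,\p\Pi\sigma+\p T-\p\mathbf a\cdot\nabla\sigma-\sigma\,\p\dv\mathbf a .
\]
We apply the resolvent bound for $|\cdot|_{j-1}$. For $\p=\p_x$, the first term on the right is absorbed, since $\Pi$ commutes with $\p_x$. For $\p=\p_y$, it is bounded by $C|\p_x\sigma|_{j-1}$. The third term is $O(\delta)|\nabla\sigma|_{j-1}$. In the original variables, using \eqref{sob} for the last term, we obtain
\[
\|\nabla\sigma\|_{j-1}\lesssim\|\nabla T\|_{j-1}+\nu\|\nabla^2b\|_2\{\sigma\}.
\]
By \eqref{St}, $\|\nabla\sigma_R\|_{j-1}\lesssim\|R\|_{j-1}$, which bounds $\nabla T$. The bound for $w$ then follows from \eqref{d} and \eqref{St}.
\end{proof}

\end{document}
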